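\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\z}{\mathfrak{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\title[Elliptic asymptotics from the zeros]
{Elliptic asymptotics of the complete third Painlev\'e transcendents
from their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shimomura's elliptic asymptotics for the complete
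third Painlev\'e equation. The associated linear system is analysed only at
zeros of the transcendent, and only along the four coordinate half-axes, which
contain no turning point. This locates a lattice of zeros, and the differential
equation itself supplies the sn-function between them. The error is
$O(x^{-1})$ in the spherical metric, in strips without holes. Our formula for
the phase shift corrects the original one in two places.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}\label{sc1}
The complete third Painlev\'e equation, or $P_{\mathrm{III}}(D_6)$, is
\begin{equation}\label{P3}
y''=\frac{(y')^2}{y}-\frac{y'}{x}
+\frac4x(\theta_0y^2+1-\theta_\infty)+4y^3-\frac4y,
\qquad \theta_0,\theta_\infty\in\mathbb C .
\end{equation}
It is obtained by eliminating $\z$ from
\begin{equation}\label{yz}
\begin{split}
xy'&=4y^2\z-2xy^2+(2\theta_\infty-1)y+2x,\\
x\z'&=-4y\z^2+(4xy+1-2\theta_\infty)\z+(\theta_0+\theta_\infty)x .
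\end{split}
\end{equation}
Together with a quadrature for $v$, these equations describe the isomonodromy
deformation \cite{JM}, \cite{FIKN} of
\begin{gather}\label{lax}
\frac{dU}{d\lambda}=\cA U,\\
\notag
\cA=\frac{ix}2\sigma_3
+\frac1\lambda\begin{pmatrix}-\theta_\infty/2&-y\z v\\
\Gamma/v&\theta_\infty/2\end{pmatrix}
-\frac i{\lambda^2}\begin{pmatrix}\z-x/2&-\z v\\
(\z-x)/v&x/2-\z\end{pmatrix},
\end{gather}
where $\z v\ne0$ and
$\Gamma=(\theta_0+\theta_\infty)x/(2\z)-\theta_\infty-y(\z-x)$.

Boutroux \cite{Bo} discovered that a general first Painlev\'e transcendent
behaves like an elliptic function in generic directions near infinity. For the
sine-Gordon case of \eqref{P3} the corresponding result is due to Novokshenov
(see \cite[Chap.~16]{FIKN}). Shimomura treated $P_{\mathrm{III}}(D_7)$ in
\cite{Sh7}, and \eqref{P3} with arbitrary parameters in \cite{Sh}. His proof
matches WKB solutions with Airy functions along a Stokes graph, evaluates
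integrals of the third kind by theta-functions, and concludes with Kitaev's
justification scheme \cite{Ki}. The other established method for such problems
is nonlinear steepest descent, used by Its and Kapaev \cite{IK} for
$P_{\mathrm{II}}$ and recently by Miyahara and Yattselev \cite{MY} for
transition regimes of the sinh-Gordon $P_{\mathrm{III}}$. It requires a
theta-function parametrix and local parametrices.

Here we prove the theorems of \cite{Sh} without Stokes graphs, local solutions
at turning points, or theta-functions. The phase shift printed in \cite{Sh}
needs two corrections, one of which also affects the non-vanishing hypothesis.
We prove the corrected statements, and compare them with the printed ones in
Remark \ref{rem:corr}.

We start from a known idea. At a zero or a pole of a transcendent the linear
system becomes a scalar equation of Heun class (see Xia, Xu and Zhao
\cite{XXZ}), so that such points can be located by WKB analysis. This was done
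by Its and Novokshenov \cite{IN} for $P_{\mathrm{II}}$ and the sine-Gordon
$P_{\mathrm{III}}$, and in \cite{Ma}, \cite{MD} for the tritronqu\'ee solution
of $P_{\mathrm I}$. Two observations make the idea sufficient for the whole
theorem. First, the sign of the imaginary part of the modulus alone guarantees
that the WKB approximation holds from $0$ to $\infty$ on each of the four
coordinate half-axes. These give four entries of the connection matrices, which
determine the solution. Second, the zeros so found approximate a lattice, so
that it remains only to integrate \eqref{P3} over bounded distances.

The results are stated in Section \ref{sc2}. Section \ref{sc3} contains a
uniqueness statement and the scalar equation, Section \ref{sc4} the one WKB
estimate that we need, and Section \ref{sc5} its application to the connection
matrices. The theorems are proved in Section \ref{sc6}. In Section \ref{sc7},
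which is independent of Sections \ref{sc3}--\ref{sc6}, we solve the Boutroux
equations by minimising a convex function.

We use the following notation:

(1) $\sigma_3=\mathrm{diag}(\epsilon_1,\epsilon_2)$ with $\epsilon_1=1$,
$\epsilon_2=-1$, and $h=ix/2$;

(2) $\chi$ is the chordal distance on $\mathbb C\cup\{\infty\}$. The four maps
$y\mapsto\pm y^{\pm1}$ preserve it.

\section{Main results}\label{sc2}
All normalisations are those of \cite{Sh}.

\subsection{Monodromy data}\label{ssc2.1}
For $k\in\mathbb Z$, system \eqref{lax} has unique solutions with
\begin{align*}
U^\infty_k&=(I+O(\lambda^{-1}))e^{h\lambda\sigma_3}
\lambda^{-\theta_\infty\sigma_3/2},
&&\lambda\to\infty,\quad|\arg\lambda+\arg x-k\pi|<\pi,\\
U^0_k&=\Delta_0(I+O(\lambda))e^{-h\sigma_3/\lambda}
\lambda^{\theta_0\sigma_3/2},
&&\lambda\to0,\quad|\arg\lambda-\arg x-k\pi|<\pi,
\end{align*}
where the $O$-terms have complete asymptotic power series and
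\[
\Delta_0=v^{\sigma_3/2}\begin{pmatrix}f_1&\z f_2\\ f_1&(\z-x)f_2\end{pmatrix},
\qquad xf_1f_2=-1 .
\]
Define matrices in $SL_2(\mathbb C)$ by
\[
U^\infty_{k+1}=U^\infty_kS^\infty_k,\qquad U^0_{k+1}=U^0_kS^0_k,\qquad
U^\infty_k=U^0_kC_k ,
\]
and write $C_0=G=(g_{jl})$, $C_1=\hat G=(\hat g_{jl})$. The Stokes matrices
$S^\infty_k$, $S^0_k$ are unipotent, upper triangular for even $k$ and lower
triangular for odd $k$. Rescaling $f_1$ and $v$ acts by
\begin{equation}\label{action}
C_k\mapsto c^{\sigma_3}C_kd^{\sigma_3},\qquad c,d\in\mathbb C\setminus\{0\}.
\end{equation}
Along a solution of \eqref{yz}, the pair $(G,\hat G)$ is constant up to
\eqref{action}, and we say that $y$ is \emph{labelled by} $(G,\hat G)$.
These standard facts (\cite{JM}, \cite[Chaps.~1, 5]{FIKN}), and the meromorphy
of $y$ on the universal covering of $\mathbb C\setminus\{0\}$ \cite{GLS}, are
all that we quote from Painlev\'e theory.

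\subsection{Elliptic curve and Boutroux equations}\label{ssc2.2}
For $A\ne\pm2$ let $\Pi_A$ be the elliptic curve
$w^2=\lambda^4-A\lambda^2+1$. For a cycle $\gamma$ on it put
\[
\Omega_\gamma=\int_\gamma\frac{d\lambda}w,\qquad
\cJ_\gamma=\int_\gamma\frac{w}{\lambda^2}\,d\lambda,
\qquad\text{so that}\quad\frac{d\cJ_\gamma}{dA}=-\frac{\Omega_\gamma}2 .
\]
The differential $w\,d\lambda/\lambda^2$ has no residues.

If $A\notin(-\infty,2]$, exactly one branch point $\lambda_1$ satisfies
$|\lambda_1|<1$ and $\re\lambda_1>0$. Put $\lambda_2=1/\lambda_1$, cut the
plane along the segments $\pm[\lambda_1,\lambda_2]$, and let the upper sheet be
the one with $w(0)=1$. The cycle $\ba$ runs straight from $-\lambda_1$ to
$\lambda_1$ on the upper sheet and returns on the lower one. The cycle $\bb$
surrounds $[\lambda_1,\lambda_2]$ clockwise on the upper sheet. Then
$\Omega_\ba=4\lambda_1K$ and $\Omega_\bb=2i\lambda_1K'$, where $K$, $K'$ are
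the complete integrals of modulus $\lambda_1/\lambda_2$, continued from $A>2$,
and $\im(\Omega_\bb/\Omega_\ba)>0$. The function
\[
F(u)=\lambda_1\sn(\lambda_2u;\lambda_1/\lambda_2)
\]
solves $(F')^2=F^4-AF^2+1$ with $F(0)=0$, $F'(0)=1$. Its period lattice is
$\Lambda=\Omega_\ba\mathbb Z+\Omega_\bb\mathbb Z$, its zeros and poles form
$\frac12\Lambda$, and
\begin{equation}\label{half}
F(u+\tfrac12\Omega_\ba)=-F(u),\qquad F(u+\tfrac12\Omega_\bb)=1/F(u).
\end{equation}

In Section \ref{sc7} we prove the Legendre relation
\begin{equation}\label{legendre}
\Omega_\ba\cJ_\bb-\Omega_\bb\cJ_\ba=8\pi i .
\end{equation}
We also show there that, for $0<|\phi|<\pi/2$, the Boutroux equations
\begin{equation}\label{boutroux}
\im(e^{i\phi}\cJ_\gamma)=0\quad\text{for every cycle $\gamma$ on $\Pi_A$}
\end{equation}
have exactly one solution $A=A_\phi$, and that
\begin{equation}\label{sign}
\phi\,\im A_\phi<0 .
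\end{equation}

\subsection{Main theorems}\label{ssc2.3}
Let $y$ be labelled by $(G,\hat G)$, and evaluate $\lambda_{1,2}$ and
$\Omega_{\ba,\bb}$ at $A_\phi$. For any $\kappa_0>0$ consider the strip
\[
S(\phi,\kappa_0)=\{x\mid 2x=te^{i\phi},\ \re t>1,\ |\im t|<\kappa_0\},
\]
in which $\arg x\to\phi$ at infinity.

\begin{thm}\label{thm1}
Let $0<\phi<\pi/2$ and $g_{11}g_{12}g_{21}\hat g_{22}\ne0$. Then
\begin{equation}\label{main}
\chi\Bigl(y(x)^{-1},\,
i\lambda_1\sn\bigl(2i\lambda_2(x-x_0);\lambda_1/\lambda_2\bigr)\Bigr)
=O(x^{-1})
\end{equation}
uniformly as $x\to\infty$ in $S(\phi,\kappa_0)$. Here $x_0=x_0^+(G,\hat G)$ is
given by
\begin{equation}\label{phase}
\begin{split}
2ix_0\equiv{}&\frac1{2\pi i}\bigl(\Omega_\ba\log(g_{12}g_{21})
+\Omega_\bb\log\mathfrak g\bigr)\\
&-\frac{\Omega_\ba}4(\theta_0-\theta_\infty+2)-\frac{\Omega_\bb}2\theta_0
\mod\Lambda
\end{split}
\end{equation}
with $\mathfrak g=g_{11}\hat g_{22}/(g_{21}\hat g_{12})$.
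\end{thm}

\begin{thm}\label{thm2}
Let $-\pi/2<\phi<0$ and $g_{12}g_{21}g_{22}\hat g_{11}\ne0$. Then \eqref{main}
holds, where $x_0=x_0^-(G,\hat G)$ is given by \eqref{phase} with
$\mathfrak g=g_{12}\hat g_{21}/(g_{22}\hat g_{11})$.
\end{thm}

In both cases $\hat g_{12}\hat g_{21}\neq0$ by \eqref{off} below. For the
other directions put $M=S^\infty_0S^\infty_1e^{\pi i\theta_\infty\sigma_3}$
and, for $m\in\mathbb Z$,
\begin{align*}
G_m&=e^{\pi im\theta_0\sigma_3/2}\,GM^m\,e^{-\pi im\theta_\infty\sigma_3/2},\\
\hat G_m&=e^{\pi im\theta_0\sigma_3/2}\,\hat G(S_0^\infty)^{-1}M^mS^\infty_0\,
e^{-\pi im\theta_\infty\sigma_3/2}.
\end{align*}

\begin{thm}\label{thm3}
Let $0<\pm(\phi-m\pi)<\pi/2$, and let $(G_m,\hat G_m)$ satisfy the
non-vanishing condition of Theorem $\ref{thm1}$ or $\ref{thm2}$, according to
the sign. Then \eqref{main} holds with $x_0=(-1)^mx_0^\pm(G_m,\hat G_m)$, where
$\lambda_{1,2}$ and $\Omega_{\ba,\bb}$ are evaluated at $A_{\phi-m\pi}$.
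\end{thm}

In \cite{Sh} an error $O(x^{-\delta})$ with some $\delta>0$ is placed in the
argument of $\sn$, and discs around the poles are removed from the strip. That
form follows from ours.

\begin{cor}\label{cor}
In each of the three theorems, as $x\to\infty$ in $S(\phi,\kappa_0)$,
\[
y(x)^{-1}=i\lambda_1\sn\bigl(2i\lambda_2(x-x_0)+O(x^{-1/2});
\lambda_1/\lambda_2\bigr).
\]
\end{cor}
\begin{proof}
The holomorphic map $F$ from the compact torus $\mathbb C/\Lambda$ to the
sphere has local degree at most two. So there is $c>0$ such that the image of
any disc of radius $\varepsilon\le1$ contains the chordal disc of radius
$c\varepsilon^2$ about the image of its centre.
\end{proof}

\begin{rem}\label{rem:corr}
Our hypotheses and phase shifts result from those printed in
\cite[Theorems 2.1--2.3]{Sh} (we refer to the arXiv text) by two changes:

(i) the two columns of $G$, and those of $\hat G$, are interchanged (for
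Theorem \ref{thm3}, those of $G_m$ and $\hat G_m$);

(ii) the last term $-\Omega_\bb/2$ of the phase shift is multiplied by
$\theta_0$.

\noindent
Since $y$ determines $2ix_0$ modulo $\Lambda$, the printed formulas cannot hold
in general with the stated normalisation. The differences appear to come from
the antidiagonal factor in step (2) of \cite[Section 5]{Sh}, and from the
branch of $\log\lambda$ on $\hat{\mathbf c}_0$ in \cite[Section 6.1]{Sh}.

There is a check on (ii) that does not use our proof. The Schlesinger
transformation $(\theta_0,\theta_\infty)\mapsto(\theta_0+1,\theta_\infty+1)$
preserves $(G,\hat G)$ and replaces $y$ by
$-\bigl(y+(\theta_0+\theta_\infty)/(2\z)\bigr)^{-1}$, which is $-1/y$ to
leading order. By \eqref{half} it must shift $2ix_0$ by $\Omega_\bb/2$. Formula
\eqref{phase} has this property, whereas the printed formula is left unchanged.
\end{rem}

\section{Monodromy data and the system at a zero}\label{sc3}

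\subsection{Two invariants determine the solution}\label{ssc3.1}
Uniqueness of the canonical solutions gives
\begin{equation}\label{formal}
U^\infty_{k+2}(\lambda)=U^\infty_k(e^{-2\pi i}\lambda)
e^{-\pi i\theta_\infty\sigma_3},\qquad
U^0_{k+2}(\lambda)=U^0_k(e^{-2\pi i}\lambda)e^{\pi i\theta_0\sigma_3}.
\end{equation}
From this and the definitions,
\begin{equation}\label{rel}
C_{k+2}=e^{-\pi i\theta_0\sigma_3}C_ke^{-\pi i\theta_\infty\sigma_3},\qquad
S^0_kC_{k+1}=C_kS^\infty_k .
\end{equation}
In the second relation take the $(2,1)$-entry for $k=0$ and the $(1,2)$-entry
for $k=1$. This yields
\begin{equation}\label{off}
\hat g_{21}=g_{21},\qquad
\hat g_{12}=e^{-\pi i(\theta_0-\theta_\infty)}g_{12}.
\end{equation}
The products $g_{12}g_{21}$, $g_{11}\hat g_{22}$ and $g_{22}\hat g_{11}$ are
invariant under \eqref{action}.

\begin{prop}\label{prop:unique}
Consider two systems \eqref{lax} with the same $\theta_0$, $\theta_\infty$, $x$
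and $\arg x$. Suppose that they have the same non-zero value of $g_{12}g_{21}$,
and the same non-zero value of $g_{11}\hat g_{22}$ $($or of
$g_{22}\hat g_{11})$. Then they have the same $(y,\z)$.
\end{prop}
\begin{proof}
By \eqref{action} we may assume that $g_{12}=g_{11}=1$ (or $g_{12}=g_{22}=1$)
for both systems. Then \eqref{off} and $\det G=\det\hat G=1$ show that they
have the same $G$ and $\hat G$, hence the same $C_k$ for all $k$. The
off-diagonal entries of each $C_k$ are non-zero, so the diagonal entries of the
second relation in \eqref{rel} determine $S^0_k$ and $S^\infty_k$.

Mark the second system by a tilde. The matrix
$\tilde U^\infty_k(U^\infty_k)^{-1}=\tilde U^0_k(U^0_k)^{-1}$ is now
independent of $k$, and it is single-valued by \eqref{formal}. It is bounded at
$0$ and tends to $I$ at $\infty$, so it equals $I$. Thus $\tilde\cA=\cA$, and
$\cA$ determines $\z$, $v$ and $y$.
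\end{proof}

\subsection{Reduction to a scalar equation}\label{ssc3.2}
In terms of $r=1-2\z/x$, equations \eqref{yz} read
\begin{equation}\label{yr}
y'=2(1-ry^2)+\frac{(2\theta_\infty-1)y}x,\qquad
r'=2y(r^2-1)-\frac{2(\theta_0+\theta_\infty r)}x .
\end{equation}
Neither \eqref{yr} nor \eqref{lax} is singular at $y=0$. Take $y=0$ and
$r\neq1$ in \eqref{lax}, choose $v=-x/\z$ and $f_1=v^{-1/2}$, and put
\begin{equation}\label{a}
a=-2r+\frac{(\theta_\infty-1)^2}{x^2},\qquad
\mu=1-\frac{\theta_\infty}2,\qquad\nu=\frac{\theta_0}2 .
\end{equation}

\begin{prop}\label{prop:scalar}
Let $\lambda=e^s$, and let $(f^\infty_{k,1},f^\infty_{k,2})$ and
$(f^0_{k,1},f^0_{k,2})$ be the first rows of $\lambda^{1/2}U^\infty_k$ and
$\lambda^{1/2}U^0_k$. These functions solve
\begin{equation}\label{heun}
f_{ss}=\bigl(h^2(e^{2s}+e^{-2s}-a)+2h(\mu e^s+\nu e^{-s})\bigr)f,
\end{equation}
and in the respective sectors
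\begin{equation}\label{norm}
\begin{split}
f^\infty_{k,l}&\sim\exp\bigl(\epsilon_l(he^s+\mu s)-s/2\bigr),\\
f^0_{k,j}&\sim\exp\bigl(\epsilon_j(-he^{-s}+\nu s)+s/2\bigr).
\end{split}
\end{equation}
\end{prop}
\begin{proof}
With our choices,
\[
\cA_{11}=h-\frac{\theta_\infty}{2\lambda}+\frac{hr}{\lambda^2},\quad
\cA_{12}=-\frac{2h}{\lambda^2},\quad
\cA_{21}=-\frac{\theta_0+\theta_\infty r}{2\lambda}
-\frac{h(1-r^2)}{2\lambda^2}.
\]
As $\lambda^2\cA_{12}$ is constant, the first component $u$ of a solution
satisfies
\[
(\lambda^2u_\lambda)_\lambda=
\bigl(\lambda^2(\cA_{11}^2+\cA_{12}\cA_{21})
+(\lambda^2\cA_{11})_\lambda\bigr)u .
\]
For $f=\lambda^{1/2}u$ the left side is $\lambda^{-1/2}(f_{ss}-f/4)$, and
\eqref{heun} follows. The first row of $\Delta_0$ is $(1,1)$, so \eqref{norm}
is immediate except for $f^\infty_{k,2}$. Write the $(1,2)$-entry of
$U^\infty_k$ as
$(c_1\lambda^{-1}+c_2\lambda^{-2}+\cdots)e^{-h\lambda}
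\lambda^{\theta_\infty/2}$. The first row of \eqref{lax} gives $c_1=0$ and
$c_2=1$, as required.
\end{proof}

\section{WKB analysis on a line}\label{sc4}
For $a\notin\mathbb R$ and $\tau\in\mathbb R$ let
$\rho(\tau)=(2\cosh2\tau-a)^{1/2}$ be the principal root. With $H$ the
indicator function of $(0,\infty)$, put
\[
J(a)=\int_{-\infty}^\infty(\rho-2\cosh\tau)\,d\tau,\qquad
L(a)=\int_{-\infty}^\infty\Bigl(\frac{e^\tau}\rho-H(\tau)\Bigr)d\tau .
\]
The next lemma is the classical Liouville--Green estimate
(cf.\ \cite[Chap.~6]{Ol}). In it $\mu$ and $\nu$ are arbitrary fixed complex
numbers.

\begin{lem}\label{lem:wkb}
Let $a$ range over a compact subset of $\mathbb C\setminus\mathbb R$, and let
$N$ be large, with $|\arg N|\le\pi/2-\varepsilon$ and $\im N\cdot\im a>0$. Then
\begin{equation}\label{line}
f''=\bigl(N^2\rho^2+2N(\mu e^\tau+\nu e^{-\tau})\bigr)f
\end{equation}
has a solution such that
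\begin{align*}
f&\sim\exp\bigl(-Ne^\tau-(\mu+\tfrac12)\tau\bigr)&&(\tau\to+\infty),\\
f&\sim D\exp\bigl(Ne^{-\tau}-(\nu-\tfrac12)\tau\bigr)&&(\tau\to-\infty).
\end{align*}
The coefficient $D=D(N,a,\mu,\nu)$ is continuous in $(N,a)$, and uniformly
\[
D=\exp\bigl(NJ(a)+(\mu+\nu)L(a)+O(N^{-1})\bigr).
\]
In particular,
\begin{equation}\label{DD}
D(N,a,\mu,\nu)\,D(N,a,-\mu,-\nu)=\exp\bigl(2NJ(a)+O(N^{-1})\bigr).
\end{equation}
\end{lem}
\begin{proof}
Since $\im\rho^2=-\im a$, the arguments of $\rho$ and $N$ have opposite signs.
Both stay in a closed subinterval of $(-\pi/2,\pi/2)$. Hence
$\re(N\rho)\ge c|N|e^{|\tau|}$ on the whole line, with $c>0$. Put
\[
q=(\mu e^\tau+\nu e^{-\tau})/\rho,\qquad p=N\rho+q,\qquad\psi=(N/p)^{1/2}.
\]
The functions $q$, $q'$, $q''$, $\rho'/\rho$ and $\rho''/\rho$ are bounded.
So, for large $N$, we have $\re p>0$ and $\re(p/N)>0$, the principal root
$\psi$ is asymptotic to $e^{-|\tau|/2}$ at both ends, and
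$V=-q^2-\psi''/\psi$ is uniformly bounded.

Let $p_0=2N\cosh\tau+\mu H(\tau)+\nu H(-\tau)$ and
\[
\Phi(\tau)=\int_0^\tau p_0\,d\sigma-\int_\tau^\infty(p-p_0)\,d\sigma .
\]
Then $\Phi'=p$. Since $\rho$ is even,
\begin{align*}
\Phi&=Ne^\tau+\mu\tau+o(1)&&(\tau\to+\infty),\\
\Phi&=-Ne^{-\tau}+\nu\tau-NJ(a)-(\mu+\nu)L(a)+o(1)&&(\tau\to-\infty).
\end{align*}
The functions $\psi e^{\pm\Phi}$ solve $f''=(p^2+\psi''/\psi)f$, while the
coefficient in \eqref{line} is $p^2-q^2$. By variation of constants,
$f=\psi e^{-\Phi}B$ solves \eqref{line} if
\[
B(\tau)=1+\int_\tau^\infty
\frac{1-e^{2\Phi(\tau)-2\Phi(\sigma)}}{2p(\sigma)}\,
V(\sigma)B(\sigma)\,d\sigma .
\]
As $\re\Phi$ increases, the kernel is $O(N^{-1}e^{-|\sigma|})$. Iteration
therefore converges uniformly to a solution $B=1+O(N^{-1})$ with
$B(+\infty)=1$. By dominated convergence $B(-\infty)$ exists and is continuous
in $(N,a)$. Thus $D=B(-\infty)e^{NJ(a)+(\mu+\nu)L(a)}$.
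\end{proof}

\section{Calculation of the connection matrices}\label{sc5}
We first express the periods through $J$.

\begin{lem}\label{lem:cycles}
If $\mp\im a>0$, then on $\Pi_a$
\[
\cJ_\bb=-2iJ(-a),\qquad\cJ_\ba\mp\cJ_\bb=2J(a).
\]
\end{lem}
\begin{proof}
Lift the real axis to $\Pi_a$ by the principal root $w$. Since
$w\sim\lambda^2$ at both ends, the lift is a closed cycle $\bc$. Subtracting
the exact form $d(\lambda-1/\lambda)$ removes the poles on $\bc$, and
\[
\cJ_\bc=\int_{-\infty}^\infty\frac{w-\lambda^2-1}{\lambda^2}\,d\lambda=2J(a).
\]
The cycle $\bb$ is homologous to the upward imaginary axis on the upper sheet.
The substitution $\lambda\mapsto i\lambda$ therefore gives $\cJ_\bb=-2iJ(-a)$.

It remains to show that $\bc=\ba\mp\bb$. The integer coefficients of $\bc$ are
constant in each half-plane, so we may read them off from $\Omega_\bc$ as $a$
tends to a point of $(2,\infty)$. In the limit $w>0$ on
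$(0,\lambda_1)\cup(\lambda_2,\infty)$ and $w=\pm i|w|$ on
$(\lambda_1,\lambda_2)$. Hence
$\Omega_\bc=2\lambda_1(K\mp iK'+K)=\Omega_\ba\mp\Omega_\bb$.
\end{proof}

Fix $\phi$ with $0<|\phi|<\pi/2$, take $\mathfrak g$ from Theorem \ref{thm1} or
\ref{thm2} according to the sign of $\phi$, and set
\begin{equation}\label{X}
X_\ba=-e^{\pi i\theta_0}/\mathfrak g,\qquad
X_\bb=-e^{-\pi i(\theta_0-\theta_\infty)/2}g_{12}g_{21}.
\end{equation}
By \eqref{off}, prescribing $X_\ba$ and $X_\bb$ is the same as prescribing the
two invariants of Proposition \ref{prop:unique}.

\begin{prop}\label{prop:direct}
Let $x\to\infty$, with $(\arg x,a)$ in a small neighbourhood of
$(\phi,A_\phi)$. For system \eqref{lax} with $y=0$, and with $r$ determined by
\eqref{a},
\[
X_\gamma=\exp\bigl(h\cJ_\gamma(a)+O(x^{-1})\bigr),\qquad\gamma=\ba,\bb .
\]
The error terms are uniform and continuous in $(x,a)$.
\end{prop}
\begin{proof}
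Restrict \eqref{heun} to a line $s=\tau+i\alpha$. We take $\alpha=0,\pm\pi/2$
with $k=0$, and $\alpha=\pi$ with $k=1$, so that the line lies in the sectors
of both $U^\infty_k$ and $U^0_k$. Define $j$, $l$ and $N$ by
\[
N=-\epsilon_lhe^{i\alpha}=-\epsilon_jhe^{-i\alpha},\qquad\re N>0 .
\]
Then \eqref{heun} becomes \eqref{line} with
$(\epsilon_j\epsilon_la,-\epsilon_l\mu,-\epsilon_j\nu)$ in place of
$(a,\mu,\nu)$. By \eqref{norm}, $f^\infty_{k,l}$ spans the solutions that decay
as $\tau\to+\infty$. As $\tau\to-\infty$, $f^0_{k,j}$ grows and $f^0_{k,3-j}$
decays. So the $(j,l)$-entry of $C_k$ is the limit of
$f^\infty_{k,l}/f^0_{k,j}$, that is,
\[
(C_k)_{jl}=e^{i\alpha(\epsilon_l\mu-\epsilon_j\nu-1)}
D(N,\epsilon_j\epsilon_la,-\epsilon_l\mu,-\epsilon_j\nu).
\]
The cases are as follows.
\[
\begin{array}{c|c|l}
\phi&\alpha&\text{entry}\\ \hline
\text{either sign}&-\pi/2&g_{12}=e^{\pi i(\mu+\nu+1)/2}D(x/2,-a,\mu,-\nu)\\
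\text{either sign}&\pi/2&g_{21}=e^{\pi i(\mu+\nu-1)/2}D(x/2,-a,-\mu,\nu)\\
\hline
\phi>0&0&g_{11}=D(-h,a,-\mu,-\nu)\\
\phi>0&\pi&\hat g_{22}=e^{\pi i(\nu-\mu-1)}D(-h,a,\mu,\nu)\\ \hline
\phi<0&0&g_{22}=D(h,a,\mu,\nu)\\
\phi<0&\pi&\hat g_{11}=e^{\pi i(\mu-\nu-1)}D(h,a,-\mu,-\nu)
\end{array}
\]
We have $\im h>0$, and by \eqref{sign} both $\im x$ and $\im(-a)$ have the sign
of $\phi$. Hence Lemma \ref{lem:wkb} applies in every row. Multiplying the rows
in pairs, and using \eqref{DD} and Lemma \ref{lem:cycles}, we get
\begin{align*}
g_{12}g_{21}&=-e^{\pi i(\theta_0-\theta_\infty)/2}
\exp\bigl(h\cJ_\bb+O(x^{-1})\bigr),\\
g_{11}\hat g_{22}&=e^{\pi i(\theta_0+\theta_\infty)/2}
\exp\bigl(-h(\cJ_\ba-\cJ_\bb)+O(x^{-1})\bigr)&&(\phi>0),\\
g_{22}\hat g_{11}&=e^{-\pi i(\theta_0+\theta_\infty)/2}
\exp\bigl(h(\cJ_\ba+\cJ_\bb)+O(x^{-1})\bigr)&&(\phi<0).
\end{align*}
Substitute these and \eqref{off} into \eqref{X}.
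\end{proof}

\section{Proofs of the main theorems}\label{sc6}
In Sections \ref{ssc6.1} and \ref{ssc6.2}, $y$ is the solution in Theorem
\ref{thm1} or \ref{thm2}, and $X_\ba$, $X_\bb$ are its invariants. We write
$A=A_\phi$, and periods without an argument are taken at $A$.

\subsection{A lattice of zeros}\label{ssc6.1}
Let $\Xi$ be the set of points $\xi$ given by
\begin{equation}\label{xi}
2i\xi=\frac1{2\pi i}(\Omega_\ba\ell_\bb-\Omega_\bb\ell_\ba),
\end{equation}
where $\ell_\gamma$ runs over all logarithms of $X_\gamma$. Comparison of
\eqref{X} with \eqref{phase} shows that
\begin{equation}\label{Xi}
2i\,\Xi=2ix_0+\tfrac12\Omega_\bb+\Lambda .
\end{equation}
As in \cite{Ki}, a fixed point argument turns the approximate monodromy
relations into exact ones. Here the relations are almost linear.

\begin{prop}\label{prop:zeros}
Let $\kappa>0$. For every sufficiently large $\xi\in\Xi\cap S(\phi,\kappa)$
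there is a point $x_*=\xi+O(\xi^{-1})$ at which $(y,r)$ is holomorphic, with
\[
y(x_*)=0,\qquad r(x_*)=-A/2+O(\xi^{-1}).
\]
\end{prop}
\begin{proof}
By \eqref{legendre}, equation \eqref{xi} says that there is a number $\beta$
such that
\[
\tfrac i2\xi\cJ_\gamma-\ell_\gamma=\beta\,\Omega_\gamma,
\qquad\gamma=\ba,\bb .
\]
The real part of the left side is bounded. Indeed
$\re\ell_\gamma=\log|X_\gamma|$, and $\re(i\xi\cJ_\gamma)$ is bounded in the
strip by \eqref{boutroux}. Since $\Omega_\ba$ and $\Omega_\bb$ are independent
over $\mathbb R$, it follows that $\beta=O(1)$.

For $(p,q)$ in the closed unit bidisc, consider system \eqref{lax} with $y=0$
and
\[
x=\xi+p,\qquad a=A+2(\beta+q)/h .
\]
Taylor's formula gives
$h\cJ_\gamma(a)=h\cJ_\gamma-(\beta+q)\Omega_\gamma+O(\xi^{-1})$. By
Proposition \ref{prop:direct}, the invariants of this system are
\[
X_\gamma\exp\bigl(\tfrac i2p\cJ_\gamma-q\Omega_\gamma-e_\gamma(p,q)\bigr),
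\qquad\gamma=\ba,\bb,
\]
where $e_\gamma$ is continuous and uniformly $O(\xi^{-1})$. The linear map
$T(p,q)=(\frac i2p\cJ_\gamma-q\Omega_\gamma)_{\gamma=\ba,\bb}$ is invertible by
\eqref{legendre}. For large $\xi$, Brouwer's theorem gives a fixed point
$(p,q)=O(\xi^{-1})$ of $T^{-1}\circ(e_\ba,e_\bb)$. Denote the corresponding
values of $x$ and $r$ by $x_*$ and $r_*$. Then $r_*=-A/2+O(\xi^{-1})\ne1$, and
the system has exactly the invariants $X_\ba$, $X_\bb$.

Let $(\tilde y,\tilde r)$ be the local solution of \eqref{yr} with value
$(0,r_*)$ at $x_*$. By isomonodromy its invariants are $X_\ba$, $X_\bb$ for all
$x$ near $x_*$. In a punctured neighbourhood of $x_*$ the system \eqref{lax} of
$(y,r)$ is also defined, and Proposition \ref{prop:unique} gives
$(y,r)=(\tilde y,\tilde r)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{ssc6.2}
Put $x=x_*+\zeta$, with $x_*$ as in Proposition \ref{prop:zeros}. For bounded
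$\zeta$, system \eqref{yr} is an $O(x_*^{-1})$ perturbation of
\[
Y'=2(1-RY^2),\qquad R'=2Y(R^2-1).
\]
Let $(Y,R)$ be the solution with value $(0,-A/2)$ at $\zeta=0$. The quantity
$Y^2(R^2-1)-2R$ is conserved, and so equals $A$. Hence
$(Y')^2=4(1+AY^2+Y^4)$ and $Y'(0)=2$, which gives
\[
Y(\zeta)=-iF(2i\zeta),\qquad R=(1-Y'/2)/Y^2 .
\]

\begin{lem}\label{lem:ode}
Uniformly for bounded $\zeta$, we have
$\chi(y(x_*+\zeta),Y(\zeta))=O(x_*^{-1})$.
\end{lem}
\begin{proof}
Let $Z$ be the discrete set of zeros and poles of $Y$. The pair $(Y,R)$ is
holomorphic at $0$ and off $Z$. Gronwall's inequality along paths from $0$
therefore gives $(y,r)=(Y,R)+O(x_*^{-1})$, and hence $y'=Y'+O(x_*^{-1})$, on
compact subsets of $\mathbb C\setminus Z$.

Now let $\zeta_0\in Z$. By \eqref{half}, $Y(\zeta-\zeta_0)$ is one of the four
functions $\pm Y(\zeta)^{\pm1}$. Let $\tilde y$ be the corresponding function
$\pm y^{\pm1}$. It solves \eqref{P3} with other parameters, because
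$y\mapsto-y$ and $y\mapsto1/y$ replace $(\theta_0,\theta_\infty)$ by
$(-\theta_0,2-\theta_\infty)$ and $(\theta_\infty-1,\theta_0+1)$ respectively.
So $(\tilde y,\tilde r)$ solves \eqref{yr} with the new parameters, if
$\tilde r$ is defined by the first of those equations.

Take a small closed disc about $\zeta_0$, on which $(Y,R)(\zeta-\zeta_0)$ is
holomorphic. By the first paragraph,
\[
(\tilde y,\tilde r)(x_*+\zeta)=(Y,R)(\zeta-\zeta_0)+O(x_*^{-1})
\]
on its boundary. Gronwall's inequality extends this estimate to the disc. Since
$y\mapsto\tilde y$ preserves $\chi$, the lemma follows.
\end{proof}

Let $x\in S(\phi,\kappa_0)$ be large. By \eqref{Xi} there is $\xi\in\Xi$ within
a fixed distance of $x$, and it lies in a fixed wider strip $S(\phi,\kappa)$.
Being elliptic, $Y$ is Lipschitz continuous with respect to $\chi$. Proposition
\ref{prop:zeros} and Lemma \ref{lem:ode} thus give
$\chi(y(x),Y(x-\xi))=O(x^{-1})$. Finally, by \eqref{half} and \eqref{Xi},
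\[
\frac1{Y(x-\xi)}=\frac i{F(2i(x-\xi))}=iF(2i(x-x_0)).
\]
This proves \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{ssc6.3}
We use the same symmetry as \cite{Sh}. The substitution
\[
(x,\lambda,y,\z)=e^{\pi im}(\tilde x,\tilde\lambda,\tilde y,\tilde\z)
\]
preserves \eqref{yz} and \eqref{lax}. Comparing sectors and asymptotics, we see
that the canonical solutions of the new system are
\[
\tilde U^\infty_k(\tilde\lambda)=U^\infty_{k+2m}(\lambda)
e^{\pi im\theta_\infty\sigma_3/2},\qquad
\tilde U^0_k(\tilde\lambda)=U^0_k(\lambda)e^{-\pi im\theta_0\sigma_3/2}.
\]
By \eqref{formal} we have
$U^\infty_0(e^{-2\pi i}\lambda)=U^\infty_0(\lambda)M$, and hence
\[
U^\infty_{2m}=U^\infty_0M^me^{-\pi im\theta_\infty\sigma_3},\qquad
U^\infty_{2m+1}=U^\infty_0M^mS^\infty_0e^{-\pi im\theta_\infty\sigma_3}.
\]
It follows that $\tilde y$ is labelled by $(G_m,\hat G_m)$. Apply Theorem
\ref{thm1} or \ref{thm2} to $\tilde y$ in the direction $\phi-m\pi$, and use
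the fact that $\sn$ is odd. \qed

\section{The modulus $A_\phi$}\label{sc7}
It remains to prove the assertions \eqref{legendre}--\eqref{sign}. Eynard and
Oukassi \cite{EO} obtain Boutroux curves in general as minimisers of a
regularised area. In our case such an area is an explicit convex function of
$A$, which also gives uniqueness and \eqref{sign}.

With $P=\lambda^2+\lambda^{-2}$ and $dS$ the area element of the
$\lambda$-plane, put
\[
E(A)=\iint_{\mathbb C}\Bigl(\frac{|P-A|+|P+A|}2-|P|\Bigr)
\frac{dS}{|\lambda|^2}.
\]

\begin{lem}\label{lem:E}
The function $E$ is $C^1$ and strictly convex on $\mathbb C$. It satisfies
$E(\bar A)=E(A)$, and $E(A)/|A|\to\infty$ as $A\to\infty$.
\end{lem}
\begin{proof}
The bracket is $1$-Lipschitz in $A$. For bounded $A$ and large $P$, both it and
its gradient are $O(1/P)$. So $E$ is finite and $C^1$ by dominated convergence.
On a segment of the $A$-plane the bracket is convex, and strictly so unless $P$
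lies on the line containing the segment. This exception is a null set of
$\lambda$. The symmetry follows from $\lambda\mapsto\bar\lambda$. The bracket
is at least $\max(0,|A|-|P|)$ and $dS/|\lambda|^2$ has infinite mass, which
gives the growth.
\end{proof}

\begin{lem}\label{lem:bilinear}
Let $A\ne\pm2$, and let $\ba$, $\bb$ be any basis of cycles with
$\im(\Omega_\bb/\Omega_\ba)>0$. Then
\[
\Omega_\ba\cJ_\bb-\Omega_\bb\cJ_\ba=8\pi i,\qquad
\Omega_\ba\overline{\cJ_\bb}-\Omega_\bb\overline{\cJ_\ba}
=8i\,\frac{\partial E}{\partial A}.
\]
\end{lem}
\begin{proof}
Put $du=d\lambda/w$ and $\eta=w\,d\lambda/\lambda^2$. Let $Q$ be a period
parallelogram in the $u$-plane with no pole of $\eta$ on its boundary. The two
left sides are $\oint_{\partial Q}u\eta$ and $\oint_{\partial Q}u\bar\eta$.
There are four poles. At each of them, in the coordinate $z=\lambda$ or
$z=1/\lambda$,
\[
u=u_0\pm z+O(z^3),\qquad\eta=\pm(z^{-2}+O(1))\,dz,
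\]
with equal signs. So $u\eta$ has four residues equal to $1$, which gives the
first identity.

The same expansions show that $\oint_{|z|=\varepsilon}u\bar\eta\to0$ as
$\varepsilon\to0$. We have $P-A=w^2/\lambda^2$ and
$d\lambda\wedge d\bar\lambda=-2i\,dS$, and there are two sheets. Stokes'
theorem for $d(u\bar\eta)=du\wedge\bar\eta$ therefore gives
\[
\oint_{\partial Q}u\bar\eta=-4i\lim_{\varepsilon\to0}
\iint_{\varepsilon<|\lambda|<1/\varepsilon}
\frac{\overline{P-A}}{|P-A|}\,\frac{dS}{|\lambda|^2}.
\]
The rotation $\lambda\mapsto i\lambda$ shows that $|P-A|$ and $|P+A|$ have the
same integral over this annulus. Hence the limit equals
$-2\,\partial E/\partial A$.
\end{proof}

\begin{prop}\label{prop:modulus}
For $0<|\phi|<\pi/2$, equations \eqref{boutroux} have exactly one solution
$A_\phi\in\mathbb C\setminus\{\pm2\}$, and $\phi\,\im A_\phi<0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:bilinear},
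\[
\Omega_\ba\im(e^{i\phi}\cJ_\bb)-\Omega_\bb\im(e^{i\phi}\cJ_\ba)
=4e^{-i\phi}\Bigl(\pi e^{2i\phi}-\frac{\partial E}{\partial A}\Bigr).
\]
As $\Omega_\ba$ and $\Omega_\bb$ are independent over $\mathbb R$, equations
\eqref{boutroux} hold exactly when $A$ is a critical point of
$E(A)-2\pi\re(e^{2i\phi}A)$. By Lemma \ref{lem:E} this function has exactly one
critical point in $\mathbb C$, its minimum. At that point
\[
\frac{\partial E}{\partial(\im A)}=-2\pi\sin2\phi\ne0 .
\]
Since $E$ is convex and even in $\im A$, the number $\im A$ is non-zero and has
the sign of $-\sin2\phi$. In particular $A\ne\pm2$.
\end{proof}

\end{document}
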